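\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\tg}{\operatorname{tag}}

\begin{document}

\title{Universal Banach spaces of density continuum without saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A universal Banach space of density $\cc$ exists if $2^{<\cc}=\cc$. Brech and Koszmider found a model of $\cc=\omega_2$ and $2^{\omega_1}=\omega_3$ with no such space. We prove that this cardinal arithmetic does not decide the problem. Relative to a Mahlo cardinal, it is consistent that $\cc=\omega_2$, $2^{\omega_1}=\omega_3$, and there are a universal Boolean algebra of cardinality $\cc$ and an isometrically universal Banach space of density $\cc$. In fact, every countable complete theory with infinite models has a universal model of cardinality $\cc$ in our extension.

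We also prove in ZFC that every Banach space of density $\cc$ has an equivalent norm in which it contains no almost isometric copy of $\ell_\infty/c_0$. So a universal space need not be isometrically universal, which answers a question of Koszmider.
\end{abstract}

\maketitle

\section{Introduction}

A real Banach space $X$ of density $\cc$ is called \emph{universal} if each Banach space of density at most $\cc$ is isomorphic to a subspace of $X$. It is \emph{isometrically universal} if the isomorphisms can be taken to be isometries. A Boolean algebra of cardinality $\cc$ is universal if it contains copies of all Boolean algebras of cardinality at most $\cc$. The same word is used for models of a complete theory, with elementary embeddings. These notions are linked as follows.

\begin{fact}\label{fact}
Suppose the theory of atomless Boolean algebras has a universal model of cardinality $\cc$. Then there are a universal Boolean algebra of cardinality $\cc$, a compact space of weight $\cc$ which maps onto all compact spaces of weight at most $\cc$, and an isometrically universal Banach space of density $\cc$.
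\end{fact}

\begin{proof}
Each Boolean algebra of cardinality at most $\cc$ embeds in an atomless one of cardinality $\cc$, so the model is a universal Boolean algebra. Its Stone space $K$ and the space $C(K)$ are the other two objects, by Fact 1.1 of \cite{BK} and its proof.
\end{proof}

The classical source of universal objects is saturation. Parovi\v cenko's theorem \cite{Par} is an instance under CH, and saturated models of cardinality $\cc$ exist for all countable theories when $2^{<\cc}=\cc$ (see \cite{CK}). In the other direction, Brech and Koszmider destroyed universality by adding $\omega_3$ subsets of $\omega_1$. Together these give:

\begin{theorem}[\cite{CK}, \cite{BK}]
If $2^{<\cc}=\cc$, then there is an isometrically universal Banach space of density $\cc$. It is consistent that $\cc=\omega_2$, $2^{\omega_1}=\omega_3$ and there is no universal Banach space of density $\cc$.
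\end{theorem}

This suggests that the existence of a universal space may simply be equivalent to $2^{<\cc}=\cc$. The club guessing theorems of Kojman and Shelah \cite{KS} and of Shelah and Usvyatsov \cite{SU} point the same way for Boolean algebras and for isometric embeddings, but they do not apply when $\cc=\omega_2<2^{\omega_1}$. Our main result, proved in Section 2, shows that the equivalence fails.

\begin{theorem}\label{main}
If a Mahlo cardinal is consistent, then so is the following: $\cc=\omega_2$, $2^{\omega_1}=\omega_3$, and every countable complete theory with infinite models has a universal model of cardinality $\cc$. In particular, all three objects of Fact \ref{fact} exist although $2^{<\cc}>\cc$.
\end{theorem}

Universal structures without saturation were first forced by Shelah, for linear orders and graphs of size $\omega_1$ \cite{Sh1,Sh2}. Mekler \cite{Me} treated classes with a three-way amalgamation property, which Boolean algebras lack; see also \cite{DS}. From this line of work we take the idea that an embedding should place each element only after its type has been decided. Models as side conditions go back to Todorcevic. We use them to obtain strongly generic conditions in the sense of Mitchell \cite{Mi}, as Ben-Neria, Magidor and V\"a\"an\"anen do when they embed trees into a generic tree \cite{BMV}.

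Two further devices are needed. We map an elementary extension of each structure \emph{onto} a branch of a tree of models, which replaces three-way amalgamation. We also make the embeddings preserve $\omega_2$ many tags, which allows $\omega_2$ Cohen reals to be added afterwards.

Section 3 compares the two kinds of universality for a single space. Koszmider asked in the second part of Question 4.10 of \cite{Ko} whether each universal space of density $\cc$ is itself isometrically universal. The answer is negative whenever a universal space exists.

\begin{theorem}\label{distortion}
Let $X$ be a Banach space of density at most $\cc$ and let $C\geq1$. There is an equivalent norm $|\!|\!|\cdot|\!|\!|$ on $X$ such that no operator $T:\ell_\infty/c_0\to X$ satisfies $\|y\|\leq|\!|\!|Ty|\!|\!|\leq C\|y\|$ for all $y$.
\end{theorem}

This is an analogue of the distortion of $C([0,1])$ by Lindenstrauss and Pe\l czy\'nski \cite{LP}. It contrasts with Partington's theorem that every renorming of $\ell_\infty/c_0$ contains $\ell_\infty$ isometrically \cite{Pa}.

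We follow \cite{Ku} for forcing and \cite{CK} for model theory.

\section{Existence of a universal space of density $\cc<2^{\omega_1}$}

The model is obtained by a $\sigma$-closed forcing $\PP$ followed by adding $\omega_2$ Cohen reals. In the ground model $\lambda$ is Mahlo and $2^\lambda=\lambda^+$. Fix a countable relational language $L$ containing $<$. A \emph{structure on $\lambda$} is an $L$-structure with universe $\lambda$ and the usual order. Most of this section is devoted to the following.

\begin{theorem}\label{tree}
There is a $\sigma$-closed forcing $\PP$ which forces that $\lambda=\omega_2$, $2^{\omega_1}=\omega_3$, and there are a tree $\TT$, disjoint sets $U_t$ $(t\in\TT)$ whose union has size $\lambda$, and a function $\tg$ from this union to $\lambda$ such that:
\begin{enumerate}[(a)]
\item the sets $U_{\leq t}=\bigcup_{s\leq t}U_s$ are $L$-structures, and $U_{\leq t}$ is an elementary end extension of $U_{\leq s}$ for $s<t$;
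\item for each structure $M$ on $\lambda$ there are a downward closed chain $b\subseteq\TT$ and an elementary embedding $h:M\to\bigcup_{t\in b}U_t$ with $\tg(h(\alpha))=\alpha$ for all $\alpha<\lambda$.
\end{enumerate}
\end{theorem}

Structures on $\lambda$ have definable Skolem functions, so in any model of their theory a set $A$ generates an elementary submodel $\hull(A)$. An element $o$ is a \emph{cut} if it is the least element, or if the elements below it form an elementary submodel. By the Tarski--Vaught test this is expressed by a set of formulas. If $\lambda$ is regular, then the following hold in each model of the theory of a structure on $\lambda$.
\begin{enumerate}
\item[(R1)] Each finite part of ``$o$ is a cut'' is satisfied by arbitrarily large elements.
\item[(R2)] If an elementary submodel $N$ is a cofinal subset of $A$, then it is cofinal in $\hull(A)$.
\end{enumerate}
The first is reflection. The second holds because definable functions are bounded on proper initial segments.

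Fix a nonprincipal ultrafilter $\U$ on $\omega$ and write $Z^*=Z^\omega/\U$. For $Z\subseteq\lambda$ we regard $Z^*$ as a subset of the linear order $\lambda^*$, and we identify ordinals with constant sequences. Thus $(Z\cap\beta)^*=\{x\in Z^*:x<\beta\}$.

\begin{lemma}\label{diagonal}
Let $Z$ be a countable elementary submodel of a structure on $\lambda$, let $N\prec Z^*$, and let $N'\succ N$ be countable. For each $z\in N'\setminus N$ let $y_z\in N\cup\{\infty\}$ satisfy $z<y_z$, and let $\beta_z\in\lambda^*$ exceed all elements of $N$ below $y_z$. Then there is an elementary embedding $f:N'\to Z^*$ fixing $N$ such that $f(z)\notin Z$ and $f(z)<\beta_z$ for $z\in N'\setminus N$.
\end{lemma}

\begin{proof}
Enumerate $N'\setminus N=\{z_i\}$ and $Z=\{\alpha_k\}$. Exhaust the elementary diagram of $N'$ by increasing finite conjunctions $\psi_m(z_0,\dots,z_m)$ with parameters in $N$. For $i,k\leq m$ let $\psi_m$ include $z_i<y_{z_i}$, and also $z_i\neq\alpha_k$ when $\alpha_k\in N$. Choose $x^m_0,\dots,x^m_m\in N$ satisfying $\psi_m$. Then $x^m_i\neq\alpha_k$ and $x^m_i<\beta_{z_i}$ for $i,k\leq m$.

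Take decreasing sets $A_m\in\U$ with empty intersection such that these relations and $\psi_m$ hold at every coordinate in $A_m$. Put $f(z_i)(n)=x^m_i(n)$ for $n\in A_m\setminus A_{m+1}$ and $m\geq i$. By \L o\'s's theorem $f$ works.
\end{proof}

The next lemma is a form of Todorcevic's subadditive function \cite{To}.

\begin{lemma}
There are sets $F_\nu(\xi)\ni\xi$, for $\nu<\lambda$ and $\xi<\lambda^+$, increasing in $\nu$ with union $\xi+1$, such that $|F_\nu(\xi)|\leq|\nu|+\omega$ and $F_\nu(\eta)=F_\nu(\xi)\cap(\eta+1)$ for $\eta\in F_\nu(\xi)$.
\end{lemma}

\begin{proof}
We use recursion on $\xi$. Let $(\xi_i)$ be an increasing cofinal sequence in $\xi$ of length at most $\lambda$. Let $F_\nu(\xi)$ be the union of $\{\xi\}$ and the sets $F_\nu(\xi_i)$ for those $i\leq\nu$ such that $\xi_j\in F_\nu(\xi_{j'})$ whenever $j<j'\leq i$. These sets end-extend one another. Each $i$ is eventually used, since $\lambda$ is regular.
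\end{proof}

Put $F^\tau(\xi)=\bigcup_{\nu<\tau}F_\nu(\xi)$, and let $k_\xi(\nu)$ be the order type of $F_\nu(\xi)$. The sets $F^\tau(\xi)$ are coherent in the same way, and
\begin{equation}\label{labels}
k_\eta|\tau\neq k_\zeta|\tau\quad\text{for distinct }\eta,\zeta\in F^\tau(\xi).
\end{equation}

We first describe countable approximations to the tree. A \emph{node} is a quadruple $t=(|t|,g(t),\ell(t),j)$, where $0<g(t)\leq|t|<\lambda$, $j<\omega_1$, and $\ell(t)$ is the restriction of some $k_\xi$ to $|t|$. We call $|t|$ the \emph{birth}, $g(t)$ the \emph{gap} and $\ell(t)$ the \emph{label} of $t$. The node is \emph{regular} if $g(t)$ has uncountable cofinality, and a \emph{limit node} otherwise. A \emph{point} of $t$ is a triple $(t,\alpha,i)$, with \emph{tag} $\alpha<|t|$ and \emph{index} $i<\omega_1$.

\begin{definition}
A \emph{frame} consists of a countable tree of nodes, a nonempty countable set $U_t$ of points of each node $t$, and complete $L$-types $\Theta_t$ in the variables $U_{\leq t}$, increasing along the tree, such that:
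\begin{enumerate}
\item[(F1)] if $s<t$, then $|s|<g(t)$ and $\ell(s)\subseteq\ell(t)$;
\item[(F2)] $\Theta_t$ says that $<$ is a linear order, that different points are different, and that $U_s$ precedes $U_t$ for $s<t$;
\item[(F3)] if $t$ is regular, then $U_t$ has a least point $o_t$, and $\Theta_t$ says that $o_t$ is a cut;
\item[(F4)] if $t$ is a limit node, then $g(t)=|t|=\sup\{|s|:s<t\}$.
\end{enumerate}
An \emph{extension} of a frame may add nodes, comparabilities and points. It enlarges the types and keeps the points $o_t$.
\end{definition}

By a \emph{branch} we mean any downward closed chain. An immediate successor of a node is always regular.

\begin{lemma}\label{frames}
\begin{enumerate}[(a)]
\item Let $t$ be a node of a frame. Let $c$ be a linearly ordered frame which extends the part strictly below $t$, and in which the predecessors of $t$ are cofinal. Then $\Theta_t$ extends to a type for which $c$, with $t$ on top, is a frame.
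\item Let $b$ be a branch of a frame, and let $b'$ be a linearly ordered frame extending $b$ whose additional nodes are new. Then some extension of the given frame has $b'$ as a branch, and has no other new nodes or points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $t$ has predecessors. Take a formula of the type of $c$ and quantify its new points existentially. The result belongs to $\Theta_t$. If $t$ is regular, it has witnesses below the cut $o_t$, and compactness applies. If $t$ is a limit node, any amalgam of the two types works, because each point of $c$ lies below $o_s$ for a regular predecessor $s$ of $t$.

(b) Below $t\notin b$ put all nodes of $b'$ which lie below an old predecessor of $t$. Define the types by recursion on the tree, using (a).
\end{proof}

We now define, by recursion on $\xi<\lambda^+$, a forcing $\PP_\xi$, a $\PP_\xi$-name $\dot M_\xi$ for a structure on $\lambda$, and a set $D_\xi\subseteq\lambda$. The names are given by a bookkeeping which lists every nice name for a structure on $\lambda$ at some stage. This is possible because $|\PP_\xi|=\lambda$.

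Fix a large regular $\theta$. A model $\E\prec H(\theta)$ is \emph{suitable for $\xi$} if its \emph{height} $\delta=\E\cap\lambda$ is an inaccessible cardinal below $\lambda$, $V_\delta\subseteq\E$, and $\E$ contains $\U$, the family $F$, $(\PP_\eta,\dot M_\eta)_{\eta\leq\xi}$ and $(D_\eta)_{\eta<\xi}$. As $\lambda$ is Mahlo, any element of $H(\theta)$ belongs to such a model. Let
\begin{itemize}
\item $D_\xi$ be the set of heights of models suitable for $\xi$;
\item $B_\xi$ be the set of heights of such models which also contain $D_\xi$;
\item $I_\xi=\{\gamma\in D_\xi:\sup(D_\xi\cap\gamma)<\gamma\}$.
\end{itemize}
Then $I_\xi$ is unbounded and disjoint from $B_\xi$. If $\E$ is suitable for $\xi$ and has height $\delta$, then $\E\cap(\xi+1)=F^\delta(\xi)$. Moreover, $\E$ is suitable for each $\eta\in\E\cap\xi$, and $\delta\in B_\eta$ for such $\eta$.

\begin{definition}
A condition $p\in\PP_\xi$ has three parts. The first is a frame.

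The second is a set of pairs $(\delta,\eta)$ with $\eta<\xi$ and $\delta\in B_\eta$. For such a pair we call $\delta$ a \emph{barrier} of $\eta$. Only countably many $\delta$ occur, each with at most $\delta$ many $\eta$. A barrier $\delta$ of $\eta$ must also be a barrier of all $\zeta\in F^\delta(\eta)$.

The third assigns to each coordinate $\eta<\xi$ a triple $(Z,W,h)=(Z_\eta,W_\eta,h_\eta)$, empty for all but countably many $\eta$. Write $p|\eta$ for the frame together with the data of the coordinates below $\eta$, and put $w(\tau)=\sup(W\cap(\tau+1))$. We require:
\begin{enumerate}
\item[(P1)] $Z$ is empty, or a countable structure such that $p|\eta\Vdash Z\prec\dot M_\eta$.
\item[(P2)] $W\subseteq I_\eta$ is a countable set of \emph{witnesses}. Each $\gamma\in W$ is a barrier of all $\zeta\in F^\gamma(\eta)\setminus\{\eta\}$.
\item[(P3)] If $\beta$ is a barrier of $\eta$ or $\beta=\lambda$, then each element of $Z\cap\beta$ lies below a witness $\gamma<\beta$. Each barrier $\delta$ of $\eta$ with $Z\not\subseteq\delta$ belongs to $Z$.
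\item[(P4)] $h$ is empty, or maps a countable $N\prec Z^*$ into the points of the frame. The nodes met by its range form a chain, whose downward closure $b=b_\eta$ has labels contained in $k_\eta$. The map $h$ preserves types, and $h(\alpha)$ has tag $\alpha$ for $\alpha\in N\cap Z$.
\item[(P5)] If $h$ meets a regular node $t$, then $o_t$ is in its range. If it meets a limit node, then it meets cofinally many predecessors of that node.
\item[(P6)] If $h(x)\in U_t$, then $x<w(|t|)$.
\item[(P7)] If $\delta$ is a barrier of $\eta$, then either all nodes of $b$ are born before $\delta$, or $h(\delta)=o_t$ for a node $t$ with $g(t)=\delta$. In the latter case we say that $t$ \emph{implements} $\delta$.
\item[(P8)] If $h(x)=o_t$, then $x$ is a barrier of $\eta$, or $x\leq w(\tau)$, where $\tau$ is the supremum of the births of the nodes below $t$ met by $h$.
\end{enumerate}
Conditions are ordered by extension of all their parts. Finally, $\PP=\bigcup_{\xi<\lambda^+}\PP_\xi$.
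\end{definition}

Barriers will preserve $\lambda$. Witnesses will ensure that the type of $x$ is decided before the node containing $h(x)$ is born.

A coordinate $\eta$ is \emph{total} if $h_\eta$ maps onto all points of $b_\eta$. A condition is total if all its coordinates are. It is \emph{bounded by $\tau$} if all its births, barriers and witnesses are smaller than $\tau$. For $A\subseteq\xi$, let $p|A$ keep the frame and only the triples and barriers of the coordinates in $A$.

\begin{lemma}\label{basic}
Let $\eta\leq\xi$ and $p\in\PP_\xi$.
\begin{enumerate}[(a)]
\item The union of a countable decreasing chain of conditions is a condition.
\item Replacing the frame of $p$ by an extension gives a condition. Each $r\leq p|\eta$ in $\PP_\eta$ is compatible with $p$, so $\PP_\eta$ is a complete suborder of $\PP_\xi$.
\item Let $\E$ be suitable for $\eta$, of height $\delta$, and let $p$ be bounded by $\delta$. Then $p|(\E\cap\eta)\in\PP_\eta\cap\E$. If $r\in\PP_\eta\cap\E$ extends it, then $r$ and $p$ have a common extension $r\wedge p$. It has the frame of $r$, agrees with $r$ on the coordinates in $\E\cap\eta$, and agrees with $p$ on the others.
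\item If $p\in\PP_\eta$ is bounded by $\delta\in D_\eta$, then making $\delta$ a barrier of all $\zeta\in F^\delta(\eta)\setminus\{\eta\}$ gives a condition.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (d) are immediate from the definition. Extending the frame preserves (P2)--(P8), because $b$ gains nodes only below nodes met by $h$. So in (b) and (c) we can take each coordinate, with its barriers, from one of the two conditions. Clause (P1) then follows by induction on the coordinate.

It remains to see that $p|(\E\cap\eta)$ is a condition in $\E$. Its frame and triples are coded in $V_\delta$, and it uses fewer than $\delta$ coordinates, all lying in one set $F_\nu(\eta)$ with $\nu<\delta$. So it belongs to $\E$. Only (P1) needs proof, and we use induction on $\zeta\in\E\cap\eta$. If $p|(\E\cap\zeta)$ did not force $Z_\zeta\prec\dot M_\zeta$, some extension $r\in\PP_\zeta\cap\E$ would force the negation. But $r$ is compatible with $p|\zeta$.
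\end{proof}

The \emph{truncation} $p_\tau$ keeps the nodes born before $\tau$ and the barriers and witnesses below $\tau$. It replaces each $Z$ by $Z\cap\sup(W\cap\tau)$, and each $h$ by the part with values in the remaining nodes.

\begin{proposition}\label{key}
Let $\xi<\lambda^+$ and let $p\in\PP_\xi$ be total.
\begin{enumerate}[(a)]
\item Every $p_\tau$ is a condition.
\item Let $\E$ be suitable for $\xi$, of height $\delta$, and let $\delta$ be a barrier in $p$ of all $\eta\in\E\cap\xi$. Then every $q\in\PP_\xi\cap\E$ extending $p_\delta|(\E\cap\xi)$ is compatible with $p$.
\end{enumerate}
\end{proposition}

The proof is by induction on $\xi$. In the four lemmas which precede it we work with a coordinate $\eta$, and assume that the proposition holds for $\PP_\eta$ and that total conditions are dense in $\PP_\eta$. Lemma \ref{full} carries this density through the induction.

Let us note the consequences of these assumptions. Suppose $\E$ is suitable for $\eta$, and its height $\delta$ is a barrier in $p\in\PP_\eta$ of all members of $\E\cap\eta$.
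\begin{enumerate}
\item[(G1)] If $p$ is total, each statement with parameters in $\E$ forced by $p$ is forced by $p_\delta$.
\item[(G2)] The condition $p$ forces that each name in $\E$ for an element of $\lambda$ has value below $\delta$.
\end{enumerate}
For (G1), otherwise an extension of $p_\delta|(\E\cap\eta)$ in $\E$ would force the negation. For (G2), any total extension of $p$ is compatible with a condition in $\E$ which decides the name. By (G2) and Lemma \ref{basic}(d), $\lambda$ remains regular, so (R1) and (R2) apply to $\dot M_\eta$. Also $Z_\eta\cap\delta\prec Z_\eta$ whenever $Z_\eta\neq\emptyset$ and $\delta$ is a barrier or a witness of $\eta$.

\begin{lemma}\label{decide}
Let $p\in\PP_\eta$, let $S\subseteq\lambda$ be countable, and let $\Delta\subseteq B_\eta$ be countable. Suppose each $\delta\in\Delta$ is a barrier in $p$ of all $\zeta\in F^\delta(\eta)\setminus\{\eta\}$. Then there are $r\leq p$ in $\PP_\eta$, a countable structure $Z\supseteq S\cup\Delta$ with $r\Vdash Z\prec\dot M_\eta$, and a countable $W\subseteq I_\eta\cap\sup\Delta$ such that:
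\begin{enumerate}[(i)]
\item each $\gamma\in W$ is a barrier in $r$ of all $\zeta\in F^\gamma(\eta)\setminus\{\eta\}$;
\item for $\delta\in\Delta$, each element of $Z\cap\delta$ lies below a member of $W\cap\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
First decide $Z$, using $\sigma$-closure. Then treat the members $\delta$ of $\Delta$ one at a time. Take a suitable $\E$ of height $\delta$ containing $D_\eta$, and extend the current condition to a total one $p'$. By Lemma \ref{basic}(d) and elementarity, $p'_\delta|(\E\cap\eta)$ has an extension in $\E$ in which (i) holds for some $\gamma\in I_\eta\cap\delta$ above $Z\cap\delta$. This extension is compatible with $p'$.
\end{proof}

The next three lemmas enlarge $h_\eta$. The extensions they produce change only the frame and $h_\eta$.

Suppose $\eta$ is total, and put $x_t=h^{-1}(o_t)$ for regular $t\in b$. For $x\in Z^*$, let $\tau(x)$ be the supremum of the births of those nodes of $b$ which lie below every regular $t$ with $x<x_t$. For $x\in N$ this is the birth of the node containing $h(x)$. We call $x$ \emph{placeable} if $x<w(\tau(x))$. We call $\eta$ \emph{full} if it is total and every $x\in Z^*$ lying below some $x_t$ is placeable.

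\begin{lemma}\label{place}
Let $\eta$ be total in $p$. Let $b^+$ be either $b$, or $b$ with one new top node $t$ whose label is contained in $k_\eta$ and which satisfies (F1) and (F4). If $t$ is regular, let $x_t\in Z^*$ be a cut above $N$. Compute $\tau(x)$ in $b^+$.

Let $N'\prec Z^*$ be a countable model of placeable elements which contains $N$, and contains $x_t$ if the latter is defined. If there is a new node, assume that $\tau(x)=|t|$ for some $x\in N'$ and that adding $t$ respects (P7) and (P8). Then $p$ has an extension in which $\eta$ is total and $\dom h_\eta=N'$. Each new $x$ can be sent to any unused point of the node born at $\tau(x)$, subject to the requirement on tags.
\end{lemma}

\begin{proof}
If $b^+$ has no node born at $\tau(x)$, this supremum is not attained, and we insert a limit node there. This respects (F1) and (P7), since barriers and gaps of regular nodes have uncountable cofinality. Send the new elements to distinct points, and give the chain the type of $N'$. Placeability gives (P6), and also makes the required tags available. Now apply Lemma \ref{frames}(b).
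\end{proof}

\begin{lemma}\label{full}
Let $p\in\PP_\xi$ with $\eta<\xi$, and let $x_0\in\lambda^*\cup\{\infty\}$ exceed all elements of $N$. Then $p$ has an extension in which $\eta$ is full, $\dom h_\eta$ lies below $x_0$, and the old branch $b$ is cofinal in the new one.
\end{lemma}

\begin{proof}
Assume $h\neq\emptyset$. Immediately below each node $t$ implementing a barrier $\delta$, insert a regular node with a single point. Let its birth and gap be an ordinal below $\delta$ which exceeds all witnesses below $\delta$ and the births of the predecessors of $t$. A type for the enlarged chain exists by compactness, applying (R1) below the cuts $o_t$.

Let $N'$ be the hull of the points of this chain in a model of its type. Add the remaining elements of $N'$ as new points, assigning them to nodes as in Lemma \ref{place}. No new top node is needed. Indeed, if the chain has no last node, then every element of the hull lies below one of its cuts. Extend the frame by Lemma \ref{frames}(b).

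Identify $N$ with $h[N]\prec N'$, and let $z\in N'\setminus N$ lie in the node $s$. Let $y_z$ be the least point $o_t\in N$ above $z$, or $\infty$ if there is none. By (P5), the least node above $s$ met by $N$ is regular. So the elements of $N$ below $y_z$ lie in nodes $\leq s$, and in nodes $<s$ if $z=o_s$. Let $\tau$ be the supremum of the births of their nodes, and put $\beta_z=\min(w(\tau),x_0)$.

By (P6), Lemma \ref{diagonal} applies and gives $f:N'\to Z^*$. Take $f^{-1}$ as the new $h$. Clauses (P6) and (P8) hold by the choice of $\beta_z$. No new requirement on tags arises, because $f(z)\notin Z$.

Finally, let $x\in Z^*$ and let $t$ be least with $x<x_t$. If $x_t$ is not a barrier, then $x$ is placeable by (P8). If it is, then $x$ is placeable by (P3) and the choice of the inserted node.
\end{proof}

Applying this lemma infinitely often to each nonempty coordinate and taking the union, we see that total conditions are dense in $\PP_\xi$ once the assumptions hold for all $\eta<\xi$.

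\begin{lemma}\label{implement}
Let $\beta$ be a barrier of $\eta$ or $\beta=\lambda$. Suppose $Z\neq\emptyset$, all barriers of $\eta$ below $\beta$ belong to $Z$, and all nodes of $b$ are born before $\beta$. Then there is an extension in which $\eta$ is full, all its barriers below $\beta$ are implemented, all nodes of $b_\eta$ are born before $\beta$, and every $x\in(Z\cap\beta)^*$ is placeable.
\end{lemma}

\begin{proof}
Make $\eta$ full. List increasingly the unimplemented barriers below $\beta$, followed by $\beta$. We treat each $\delta$ in the list in turn, taking unions at limits.

First add a regular top node $t$ whose birth and gap are an ordinal below $\delta$ exceeding all births in $b$ and all witnesses below $\delta$. If $b$ is empty, put $x_t=0$. Otherwise let $\tau$ be the supremum of the births in $b$. By (R1), (P6) and Lemma \ref{diagonal}, there is a cut $x_t<w(\tau)$ above $N$. Now every element of $(Z\cap\delta)^*$ is placeable. Since $Z\cap\delta\prec Z$, Lemma \ref{place} applies to $\hull(N\cup\{x_t\})$.

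Next, if $\delta<\beta$, let $\delta'$ follow $\delta$ in the list. Add a top node $t$ with $g(t)=x_t=\delta$, born before $\delta'$ but after all witnesses below $\delta'$. Every element of $(Z\cap\delta')^*$ is placeable, so Lemma \ref{place} applies to $\hull(N\cup\{\delta\})$. Both operations keep $\eta$ full.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By (P2), (G1) and (G2), applied to $p|\eta$, we have
\begin{equation}\label{early}
p_\gamma|\eta\Vdash Z^p_\eta\cap\gamma\prec\dot M_\eta\quad\text{for }\gamma\in W^p_\eta,\ Z^p_\eta\neq\emptyset.
\end{equation}
This gives (P1) for $p_\tau$. The truncated domain of $h$ is empty, or all of $N$, or the part of $N$ below a cut, or a union of such parts. So it is empty or an elementary submodel, and by (P6) it lies in the ultrapower of the truncated $Z$. The other clauses are inherited. This proves (a).

For (b), we build decreasing conditions $r_\tau\leq p_\tau$, for $\tau\geq\delta$, with $r_\tau$ bounded by $\tau$. Call $\eta$ \emph{active} at time $\tau$ if $\eta\in F^\tau(\xi)$. Inactive coordinates will have the same triples and barriers in $r_\tau$ as in $p_\tau$.

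Start with $r_\delta=q\wedge p_\delta$. We act only at the countably many times which occur in $p$ as a birth, a barrier or a witness, and take unions at limits. For large $\tau$ the condition $r_\tau$ then extends both $p$ and $q$. New nodes and points which are not copied from $p$ are always chosen outside the frame of $p$. We describe the passage from $r=r_\tau$ to $r_{\tau+1}$, always writing $r$ for the current condition.

\medskip
\noindent\emph{Step 1: deciding a structure.}
At most one active $\eta$ has $\tau$ as a witness in $p$. Indeed, if $\eta<\zeta$ were two, then $\eta\in F^\tau(\zeta)$, and (P2) would give $\tau\in B_\eta\cap I_\eta$.

Suppose there is such an $\eta$, and let $\E'$ be suitable for $\eta$, of height $\tau$. Let $\Delta$ be the set of barriers of $\eta$ in $r$, and put $S=Z^r_\eta\cup(Z^p_\eta\cap\tau)$. Apply Lemma \ref{decide} to $r|(\E'\cap\eta)$, $S$ and $\Delta$. These objects and $I_\eta\cap\sup\Delta$ belong to $\E'$, so we can find its conclusion $r',Z',W'$ in $\E'$. Replace $r$ by $r'\wedge r$. Apart from the frame, this changes only active coordinates which have $\tau$ as a barrier in $p$.

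\medskip
\noindent\emph{Step 2: barriers and witnesses.}
Copy from $p$ all barriers equal to $\tau$. This is allowed because $r$ is bounded by $\tau$. For the coordinate $\eta$ of Step 1, replace $Z^r_\eta$ by $Z'$ and add $W'\cup\{\tau\}$ to the witnesses. For each inactive $\zeta$ with witness $\tau$ in $p$, add this witness and replace $Z^r_\zeta$ by $Z^p_\zeta\cap\tau$.

By \eqref{early} and Lemma \ref{decide}, the result is a condition. Each nonempty structure $Z_\zeta$ of $p_{\tau+1}$ is now an elementary submodel of $Z^r_\zeta$.

\medskip
\noindent\emph{Step 3: nodes.}
We treat the nodes $t$ of $p$ born at $\tau$ one at a time. In each case we add $t$ with a type extending $\Theta^p_t$. Then, for each inactive $\zeta$ with $t\in b^p_\zeta$, we copy the values of $h^p_\zeta$ in $t$. The requirements for these $\zeta$ hold as they do in $p_{\tau+1}$.

If $t$ lies on $b^p_\eta$ for no active $\eta$, put $t$ on top of the downward closure in $r$ of its predecessors in $p$, using Lemma \ref{frames}(a).

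Otherwise there is exactly one such $\eta$, by \eqref{labels}. Say that $\eta$ is \emph{settled} if all its barriers in $r$ are implemented and the part of $\dom h^p_\eta$ copied so far is cofinal in $\dom h^r_\eta$. We will check that treating a node of $b^p_\eta$ leaves $\eta$ settled and adds no nodes born after that node. Both statements are clear for treatments made while $\eta$ was inactive. Assume them for the earlier nodes.

\medskip
\noindent{\bf Claim.} If $t$ implements a barrier $\beta$ of $\eta$ in $p$, then all nodes of $b^r_\eta$ are born before $\beta$, and no barrier of $\eta$ in $r$ exceeds $\beta$. Otherwise $\eta$ is settled.

\medskip
\noindent\emph{Proof of the claim.}
Apart from the treatment of nodes, $h_\eta$ and the barriers of $\eta$ change in only two ways. A barrier $\gamma$ may be copied from $p$. Or $q$, or some $r'$, may be merged at a time $\gamma$ which is a barrier of $\eta$ in $p$, and then everything added lies below $\gamma$.

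By (P7), each barrier $\gamma\leq\tau$ of $\eta$ in $p$ is implemented by $t$ or by a predecessor of $t$. If $t$ implements $\beta$, then all these $\gamma$ are at most $\beta$, and all predecessors of $t$ are born before $\beta$. This gives the first assertion.

In the other case, each such change is followed by the treatment of a predecessor of $t$. The only exception is a barrier already implemented in $p_\delta$, which does no harm. Being settled passes to unions of cofinally many settled stages. The claim follows.

\medskip
Let $Y=(h^p_\eta)^{-1}[U^p_t]$. By (P6) and Step 2, $Y\subseteq(Z^r_\eta)^*$. If $t$ is regular, put $x_t=\min Y$; this is a cut of $(Z^r_\eta)^*$. We prepare $\eta$ as follows.
\begin{itemize}
\item If $t$ implements $\beta$, then $\beta\in Z^r_\eta$. By (P3) and the claim, we can apply Lemma \ref{implement} with this $\beta$.
\item If $t$ is any other regular node, then $\dom h^r_\eta$ lies below $x_t$, since $\eta$ is settled. Apply Lemma \ref{full} with $x_0=x_t$.
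\item If $t$ is a limit node, apply Lemma \ref{full} with $x_0=\infty$.
\end{itemize}
Now $\eta$ is full and $N=\dom h^r_\eta$ lies below $Y$. In the last case this holds because every element of $N$ lies below $x_s$ for some predecessor $s$ of $t$ in $p$. The node $t$ can be put on top of $b^r_\eta$. In the first case all births there are below $g(t)=\beta$, and in the others the predecessors of $t$ in $p$ are cofinal in $b^r_\eta$.

Every $x\in N'=\hull(N\cup Y)$ is placeable in the enlarged chain. If $x<x_s$ for some $s\in b^r_\eta$, this is fullness. If $\tau(x)=\tau$, it follows from (P3), since all witnesses in $r$ are at most $\tau$. In the remaining case $t$ is regular and $x<x_t$. Then it follows from Lemma \ref{implement} if $t$ implements a barrier, and from (P8) in $p$ if it does not.

Clause (P7) holds by the claim and the preparation, and (P8) is inherited from $p$. So Lemma \ref{place} adds $t$, with $Y$ mapped as in $p$. Since $p$ is total, every point of $p$ in a node $\leq t$ has the same preimage under $h^p_\eta$ and $h^r_\eta$. Hence the new type extends $\Theta^p_t$.

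All barriers of $\eta$ are now implemented, and (R2) shows that $\eta$ is settled. No node born after $\tau$ was added. This completes Step 3 and the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Each condition involves fewer than $\lambda$ coordinates. Among any $\lambda^+$ conditions, the $\Delta$-system lemma gives two with the same frame and the same data on their common coordinates. Their union is a condition. So $\PP$ is $\lambda^+$-c.c., and each subset of $\lambda$ in the extension is added by some $\PP_\xi$. Thus $\lambda$ remains regular, and every structure on $\lambda$ is the value $M_\eta$ of some $\dot M_\eta$.

The forcing is $\sigma$-closed. Fix $\tau<\lambda$ of cofinality $\omega_1$ and a label $\ell$ of length $\tau$. Any frame can be extended by a new isolated node $t_j=(\tau,\tau,\ell,j)$ whose single point has a prescribed tag. So $j\mapsto\tg(o_{t_j})$ is a partial map of $\omega_1$ onto $\tau$ in the extension. Hence $\lambda=\omega_2$.

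For $\alpha<\lambda$, the conditions with $\alpha\in\dom h_\eta$ are dense. To see this, use Lemma \ref{decide} to put $\alpha$ and all barriers of $\eta$ into $Z_\eta$, adding a large witness by Lemma \ref{basic}(d). Then apply Lemma \ref{implement} with $\beta=\lambda$, and Lemma \ref{place}. This changes no triple above $\eta$. If $\alpha$ was not in the domain before, it enters through Lemma \ref{place}, so the index of $h_\eta(\alpha)$ can be made arbitrarily large.

Given $\zeta<\eta$, choose $\alpha<\omega_1$ outside $Z_\eta$. Add it first to $\dom h_\zeta$, and then to $\dom h_\eta$ with a different index. Thus the generic functions sending $\alpha<\omega_1$ to the index of $h_\eta(\alpha)$ are pairwise different. Counting names gives $2^{\omega_1}=\lambda^+=\omega_3$.

Let $\TT$ be the union of the generic branches $b_\eta$, with their points and types. Since total conditions are dense, the generic $h_\eta$ is an isomorphism from an elementary submodel of $M_\eta^*$ containing $M_\eta$ onto $\bigcup_{t\in b_\eta}U_t$. This gives (b). By (P6), $b_\eta$ has no last node. The successor of $t$ in $b_\eta$ is regular, so $U_{\leq t}$ is the part below a cut. This gives (a).
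\end{proof}

It remains to add the Cohen reals. The tags tell each point of the tree which Cohen coordinate to read.

\begin{proof}[Proof of Theorem \ref{main}]
Passing to the constructible universe, we may assume that $\lambda$ is Mahlo and $2^\lambda=\lambda^+$. Fix a countable language $K$ with infinitely many symbols of each kind and arity. By adding symbols with trivial interpretations, it suffices to treat $K$-theories. Let $L$ consist of $<$ and a symbol $R_{\varphi,\varepsilon}$ for each $K$-formula $\varphi$ and each $\varepsilon\in2^{<\omega}$.

Let $V[G]$ be given by Theorem \ref{tree}, and let $H:\lambda\to2$ be $Fn(\lambda,2)$-generic over $V[G]$. In $V[G][H]$ we have $\cc=\omega_2$ and $2^{\omega_1}=\omega_3$.

Let $\dot A\in V[G]$ be a name for a $K$-structure with universe $\lambda$. Define a structure $M(\dot A)\in V[G]$ on $\lambda$ by letting $R_{\varphi,\varepsilon}(\bar\alpha,\bar a)$ mean that the $\alpha_i$ are distinct and the condition $\{(\alpha_i,\varepsilon_i)\}_i$ forces $\dot A\models\varphi(\bar a)$. In any model of the theory of $M(\dot A)$, these symbols give a meaning to $\sigma\Vdash\varphi(\bar u)$ for finite partial functions $\sigma$ into $2$.

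Work in $V[G][H]$, and let $\Gamma$ be a complete $K$-theory with infinite models. For each name $\dot A$ with $\dot A^H\models\Gamma$, choose $b$ and $h$ for $M(\dot A)$ as in Theorem \ref{tree}(b). Let $\TT'$ be the union of these branches. For $t\in\TT'$, regard the points of $U_{\leq t}$ as constants, and put
\[
\Sigma_t=\{\varphi(\bar u):\ U_{\leq t}\models\sigma\Vdash\varphi(\bar u)\ \text{ for some finite }\sigma\subseteq(H\circ\tg)|U_{\leq t}\}.
\]
The elementary properties of forcing transfer from $M(\dot A)$ to $U_{\leq t}$. So $\Sigma_t$ is consistent, is closed under conjunction and consequence, and increases with $t$.

\medskip
\noindent{\bf Claim.} If $s<t$, $\varphi(\bar u)\in\Sigma_t$ and $\bar u$ lies in $U_{\leq s}$, then $\varphi(\bar u)\in\Sigma_s$.

\medskip
\noindent\emph{Proof of the claim.}
Let $\sigma$ witness $\varphi(\bar u)\in\Sigma_t$. Put $\sigma_0=\sigma|U_{\leq s}$ and $m=|\sigma\setminus\sigma_0|$. In Cohen forcing, a condition which does not force a statement has an extension forcing its negation. Hence there is a bound $\beta$ such that no extension by $m$ coordinates above $\beta$ forces the statement. For fixed sizes this is a first order property of $M(\dot A)$.

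So if $\sigma_0\not\Vdash\varphi(\bar u)$, there is such a bound in $U_{\leq s}$, and it keeps its property in $U_{\leq t}$. But $\dom(\sigma\setminus\sigma_0)$ lies above $U_{\leq s}$. This contradiction proves the claim.

\medskip
If $\dot A^H\models\varphi(\bar a)$, this is forced by a finite part of $H$. Since $\tg(h(\alpha))=\alpha$, we get $\varphi(h(\bar a))\in\Sigma_t$ for large $t\in b$. Together with the claim, this shows that the $K$-sentences in each $\Sigma_t$ are exactly those of $\Gamma$.

We show that $\Sigma=\bigcup_{t\in\TT'}\Sigma_t$ is consistent. Let $\varphi_i\in\Sigma_{t_i}$ for $i\leq n$, and use induction on $n$. The nodes $\leq t_n$ which are also $\leq t_i$ for some $i<n$ form a chain, and one $i$ works for all of them. Quantify existentially those constants of $\varphi_n$ which lie outside this chain. They occur in no other $\varphi_j$. The resulting sentence belongs to $\Sigma_{t_i}$, by the claim, or by completeness of $\Gamma$ if the chain is empty. Adjoin it to $\varphi_i$ and apply the inductive hypothesis.

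Thus $\Sigma$ has a model of cardinality $\lambda$. Every model of $\Gamma$ of cardinality at most $\lambda$ embeds elementarily into some $\dot A^H$. The corresponding $h$ embeds $\dot A^H$ elementarily into the model of $\Sigma$. So this model is universal, and Fact \ref{fact} gives the last assertion of the theorem.
\end{proof}

\section{A universal Banach space need not be isometrically universal}

No additional axioms are used in this section. We add to the dual ball of $X$ a family of functionals, fewer than $\cc$ of which are nonzero on any given vector. This makes them small on suitable averages. At the same time, they will detect every copy of $\ell_\infty$.

We use Rosenthal's lemma \cite{Ro} in the following form. If $(\mu_n)$ is a bounded sequence of finitely additive measures on $\wp(\omega)$, then there is an infinite $B\subseteq\omega$ with $|\mu_n|(B\setminus\{n\})<1/2$ for all $n\in B$.

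\begin{lemma}\label{family}
If $X$ has density at most $\cc$, there are functionals $(\varphi_\alpha)_{\alpha<\cc}$ in the dual ball of $X$ such that:
\begin{enumerate}[(a)]
\item for each $x\in X$, the set $\{\alpha:\varphi_\alpha(x)\neq0\}$ has size less than $\cc$;
\item if $S:\ell_\infty\to X$ is an operator with $\|Se_n\|\geq1$ for all $n$, then $\|\varphi_\alpha\circ S\|\geq1/2$ for some $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $X$ as $\{z_\alpha:\alpha<\cc\}$, and the sequences in $X$ as $(x^\alpha_n)_{n<\omega}$ for $\alpha<\cc$. For each $x\in X$ fix $x^*$ in the dual ball with $x^*(x)=\|x\|$. Define $\Psi_\alpha:X\to\ell_\infty$ by $\Psi_\alpha(x)=((x^\alpha_n)^*(x))_n$.

Since $\ell_\infty$ has density $\cc$, some $\nu_\alpha\in\ell_\infty^*$ of norm one vanishes on $\Psi_\alpha(z_\beta)$ for all $\beta<\alpha$. Put $\varphi_\alpha=\nu_\alpha\circ\Psi_\alpha$. Then (a) holds.

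For (b), apply Rosenthal's lemma to $\mu_n=(Se_n)^*\circ S$. Let $\alpha$ correspond to the sequence $(Se_n)_{n\in B}$. The restriction of $\Psi_\alpha S$ to $\ell_\infty(B)$ is a diagonal operator with entries at least $1$, plus an operator of norm at most $1/2$. So it is invertible, and its inverse has norm at most $2$. Hence $\|\nu_\alpha\Psi_\alpha S\|\geq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distortion}]
With the functionals of Lemma \ref{family}, put
\[
q(x)=\sup_{\alpha<\cc}|\varphi_\alpha(x)|,\qquad |\!|\!|x|\!|\!|=\max\{\|x\|,\,4Cq(x)\}.
\]
Suppose $T$ is an operator as in the statement. Then $q(Ty)\leq\|y\|/4$ for all $y$.

Fix an integer $k>C$ and an infinite $A\subseteq\omega$. We choose infinite sets $A\supseteq A_1\supseteq\dots\supseteq A_k$ so that each $\varphi_\alpha$ is nonzero on at most one of the vectors $T[\chi_{A_i}]$. At each step, fewer than $\cc$ of the functionals are nonzero on the vectors already chosen. Take an almost disjoint family of $\cc$ infinite subsets of the last set. Each $\varphi_\alpha\circ T$ is nonzero on only countably many of their characteristic functions, so some member of the family can serve as the next set.

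Put $u_A=\frac1k\sum_{i=1}^k\chi_{A_i}$. Then $\|[u_A]\|=1$ and $4Cq(T[u_A])\leq C/k<1$. Since $|\!|\!|T[u_A]|\!|\!|\geq1$, we get $\|T[u_A]\|\geq1$.

Now partition $\omega$ into infinite sets $E_n$, and define $S:\ell_\infty\to X$ by
\[
Sa=T\Big[\sum_n a_nu_{E_n}\Big],
\]
where the sum is pointwise. Then $\|Se_n\|\geq1$ for all $n$, while $q(Sa)\leq\|a\|/4$ for all $a$. This contradicts Lemma \ref{family}(b).
\end{proof}

\begin{corollary}
Every universal Banach space of density $\cc$ is isomorphic to one which is not isometrically universal.
\end{corollary}

In the model of Theorem \ref{main}, $\ell_\infty/c_0$ is not one of the universal spaces. Indeed, CH holds before the Cohen reals are added, so the result of Section 3 of \cite{BK} applies.

Two questions are left open. We do not know whether the Mahlo cardinal can be removed from Theorem \ref{main}. We also do not decide whether the existence of some universal space of density $\cc$ implies the existence of an isometrically universal one; see Question 4.12 of \cite{Ko} and the conjectures in \cite{Dz}. Theorem \ref{main} shows that such an implication cannot be proved by deriving $2^{<\cc}=\cc$, and Theorem \ref{distortion} shows that it cannot be proved by keeping the given norm.

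\end{document}
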